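\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Fs}{\mathbb F_p^\ast}
\newcommand{\ep}{\mathrm e_p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}

\title[A short proof of the five-term asymptotic formula]
{A Short Proof of the Five-Term Asymptotic Formula\\
for Arbitrary Sets and Short Intervals Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhi recently found an asymptotic formula for the number of solutions of
\[
\sum_{i=1}^5 m_ix_i^{-s}\equiv\lambda\pmod p,
\]
with the \(m_i\) in arbitrary sets and the \(x_i\) in arbitrary
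intervals. For sets and intervals of size \(N\), it holds once
\(N>p^{14/29+\varepsilon}\). We give a short, self-contained proof of
this theorem, of the fourth-moment estimate behind it, and of its
extension to more terms, all in their full ranges. One elementary
inequality for averages over ratios of two intervals yields both the
fourth moment and the pointwise bound that the original proof quotes.
The only arithmetic input is the divisor bound.
\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 11T23; Secondary 11D79, 11L07.

\smallskip
\noindent\textit{Keywords.}
Congruences, exponential sums, ratios of intervals, additive energy.

\section{Introduction}

Fix an integer \(s\geq1\). Let \(p\) be a large prime and put
\(\ep(z)=\exp(2\pi iz/p)\). Given sets \(\cM_1,\ldots,\cM_r\subseteq\Fs\)
with \(M\) elements each, and intervals
\(\cX_i=L_i+\{1,\ldots,H\}\subseteq\Fs\), let \(T_r(\lambda)\) count the
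solutions of
\[
m_1x_1^{-s}+\cdots+m_rx_r^{-s}\equiv\lambda\pmod p,
\qquad m_i\in\cM_i,\quad x_i\in\cX_i.
\]
The mean of \(T_r(\lambda)\) over \(\lambda\) is \((HM)^r/p\). One asks
how small \(H\) and \(M\) can be if every \(T_r(\lambda)\) is to be
close to this mean.

Garaev and Shparlinski \cite{GS} obtained an asymptotic formula for
\(r=6\) and \(H=M>p^{17/35+\varepsilon}\), and asked for one with five
terms and \(H=M<p^{1/2}\). Garaev, Pardo and Shparlinski \cite{GPS}
showed that for initial intervals three terms already represent every
residue at the exponent \(14/29\), but without an asymptotic formula.
The five-term question was answered by Zhi \cite{Zhi}. The three
theorems below are Zhi's, and our purpose is to prove them more simply.

For a set \(\cM\subseteq\Fs\) of size \(M\) and an interval
\(\cX=L+\{1,\ldots,H\}\subseteq\Fs\), write
\[
S(a)=\sum_{m\in\cM}\sum_{x\in\cX}\ep(amx^{-s}),
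\qquad
\mu=\min\{M,p^{1/2}\}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{Zhi}}]\label{thm:fourth}
For all such \(\cM\) and \(\cX\),
\[
\sum_{a\in\Fs}|S(a)|^4\ll pH^2M^2(H+\mu)^2p^{o(1)}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Zhi}}]\label{thm:five}
Let \(\varepsilon>0\) be fixed. If \(H\leq p^{1/2}\) and
\(H^{27}M^{26}>p^{14+\varepsilon}(H+\mu)^{24}\), then for every
\(\lambda\in\F\),
\[
T_5(\lambda)=\frac{H^5M^5}{p}\bigl(1+O(p^{-\varepsilon/13})\bigr).
\]
\end{theorem}

For integers \(r\geq5\) and \(\ell\geq1\), set
\[
\alpha_{r,\ell}=\frac{(\ell+1)(2\ell+r-4)}{4\ell^2+(3r-8)\ell+r-4}.
\]

\begin{theorem}[{\cite[Corollary~1.3 and Theorem~1.4]{Zhi}}]\label{thm:balanced}
Let \(r\geq5\), \(\ell\geq1\) and \(\varepsilon>0\) be fixed. If
\(H=M=N>p^{\alpha_{r,\ell}+\varepsilon}\), then for every
\(\lambda\in\F\),
\[
T_r(\lambda)=\frac{N^{2r}}{p}\bigl(1+O(p^{-\varepsilon})\bigr).
\]
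In particular, the exponents \(\alpha_{5,3}=14/29\) and
\(\alpha_{6,3}=8/17\) are admissible for five and six terms. The choice
\(\ell=\lceil(1+\sqrt{4r-7})/2\rceil\) gives
\(\alpha_{r,\ell}=\frac13+\frac4{9\sqrt r}+O(r^{-1})\) as \(r\to\infty\).
\end{theorem}

The proof of Theorem~\ref{thm:fourth} in \cite{Zhi} passes through a
variance identity, the character-sum theorem of Ayyad, Cochrane and
Zheng \cite{ACZ}, and a dyadic decomposition of the ratios \((x/y)^s\)
by multiplicity. Long intervals are then treated by subdivision. The
other two theorems also use a pointwise bound for \(S(a)\) from
\cite{GS}, which in turn rests on an estimate of Bourgain and Garaev
\cite{BG} for sums of reciprocals.

We replace all of these by one inequality, Lemma~\ref{lem:ratio}. It
says that, in averaging a root of a nonnegative function over the
ratios of two intervals, we may count each ratio only once. We use it
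twice, in the same way. The triangle inequality bounds a moment in
terms of the number of solutions of an equation that depends on a
ratio \(\rho\). The lemma leaves us to sum this number over distinct
\(\rho\). That is easy, because each non-diagonal tuple solves the
equation for only \(O(1)\) values of \(\rho\).

The dyadic decomposition in \cite{Zhi} is introduced to avoid a loss in
the Cauchy--Schwarz inequality. That loss arises only if \(\rho\) is
allowed to run over all of \(\Fs\), which counts the diagonal tuples
about \(p\) times. It disappears if \(\rho\) is kept in the set of
ratios that actually occur. Since the lemma holds for intervals of
every length, no subdivision is needed either.

The individual devices have earlier sources. From \cite{Zhi} we keep
the reduction of the fourth moment to energies of dilates of \(\cM\),
and the combination of that moment with a pointwise bound. Summing
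these energies over the dilation goes back to Bourgain, Katz and Tao
\cite{BKT}; see also \cite[Section~2]{Pet}. The count
\eqref{eq:energy} is a weak form of the result of \cite{ACZ}, and the
differencing by which we prove it is a known way of moving an interval
to the origin; compare \cite[Lemma~2.4]{GS}. Lemma~\ref{lem:pointwise}
is \cite[Theorem~1.2]{GS}, and \eqref{eq:BG} is
\cite[Proposition~1]{BG}. Our proof of them uses the classical shift by
a product \(uv\), as in Friedlander and Iwaniec \cite{FI}, and the root
count of \cite[Section~3]{BG}. What we add is the observation that the
single Lemma~\ref{lem:ratio} carries the whole argument.

Section~\ref{sec:aux} proves the two lemmas.
Theorem~\ref{thm:fourth}, which needs only the first of them, is proved
in Section~\ref{sec:fourth}. Theorems~\ref{thm:five}
and~\ref{thm:balanced} follow in Sections~\ref{sec:five}
and~\ref{sec:balanced}.

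Implied constants depend at most on the fixed parameters
\(s,r,\ell,k,\varepsilon\). A factor \(p^{o(1)}\) stands for
\(O_\eta(p^\eta)\) for every \(\eta>0\), with the same uniformity. For
a function \(F\) of \(a\in\F\) we write
\[
\|F\|_k=\Bigl(\frac1p\sum_{a\in\F}|F(a)|^k\Bigr)^{1/k}.
\]
This norm is unchanged when \(a\) is multiplied by an element of \(\Fs\).

\section{Auxiliary estimates}\label{sec:aux}

\begin{lemma}\label{lem:ratio}
Let \(\cI\subseteq\F\) and \(\cJ\subseteq\Fs\) be intervals with \(A\)
and \(B\) elements, where \(A\geq B\geq1\). Put
\[
\cR=\{x/y:x\in\cI,\ y\in\cJ\},\qquad P=\min\{AB,p\},
\]
so that \(|\cR|\leq P\). For fixed \(k\geq2\) and any
\(G:\cR\to[0,\infty)\),
\[
\Bigl(\frac1{AB}\sum_{x\in\cI}\sum_{y\in\cJ}G(x/y)^{1/k}\Bigr)^k
\ll\frac{p^{o(1)}}{P}\sum_{\rho\in\cR}G(\rho).
\]
\end{lemma}

\begin{proof}
Let \(q(\rho)\) count the pairs \((x,y)\in\cI\times\cJ\) with
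\(x=\rho y\). Subtracting one such pair from each of the others shows
that \(q(\rho)\leq1+q^\ast(\rho)\), where \(q^\ast(\rho)\) counts the
integer pairs \((c,d)\) with
\[
c\equiv\rho d\pmod p,\qquad |c|<A,\qquad 0<|d|<B.
\]
Now \(\sum_{\rho\in\F}q^\ast(\rho)^2\) is the number of solutions of
\(cd'\equiv c'd\pmod p\) in these ranges. If \(c=0\) then \(c'=0\),
which gives at most \(4B^2\leq4AB\) solutions. For each of the
\(O(AB)\) choices of \((c,d')\) with \(c\neq0\), the nonzero integer
\(c'd\) takes \(O(1+AB/p)\) values. By the divisor bound, each value
has \(p^{o(1)}\) factorizations. Hence
\begin{equation}\label{eq:energy}
\sum_{\rho\in\cR}q(\rho)^2
\ll AB\Bigl(1+\frac{AB}p\Bigr)p^{o(1)}
\ll\frac{(AB)^2}{P}\,p^{o(1)}.
\end{equation}
By the Cauchy--Schwarz inequality, and then H\"older's inequality with
\(|\cR|\leq P\),
\[
\frac1{AB}\sum_{\rho\in\cR}q(\rho)G(\rho)^{1/k}
\ll p^{o(1)}\Bigl(\frac1P\sum_{\rho\in\cR}G(\rho)^{2/k}\Bigr)^{1/2}
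\leq p^{o(1)}\Bigl(\frac1P\sum_{\rho\in\cR}G(\rho)\Bigr)^{1/k}.
\qedhere
\]
\end{proof}

The first application is the pointwise bound, which we prove in full so
that nothing has to be quoted.

\begin{lemma}\label{lem:pointwise}
For a fixed integer \(\ell\geq1\) and all \(a\in\Fs\),
\[
|S(a)|\ll HM\Delta^{1/(2\ell)}p^{o(1)},
\qquad\text{where}\quad
\Delta=\frac{p}{MH^{2\ell/(\ell+1)}}+\frac1M.
\]
\end{lemma}

\begin{proof}
Let \(K(a)=\sum_{x\in\cX}\ep(ax^{-s})\). For \(a\neq0\), H\"older's
inequality gives
\[
|S(a)|^{2\ell}\leq M^{2\ell-1}\sum_{m\in\cM}|K(am)|^{2\ell}
\leq pM^{2\ell-1}\|K\|_{2\ell}^{2\ell}.
\]
So it is enough to show that
\begin{equation}\label{eq:BG}
\|K\|_{2\ell}^{2\ell}\ll H^{2\ell}\bigl(H^{-2\ell/(\ell+1)}+p^{-1}\bigr)p^{o(1)}.
\end{equation}

Put \(V=\lfloor H^{2/(\ell+1)}\rfloor\) and \(U=\lfloor H/V\rfloor\).
Let \(\cJ=\{1,\ldots,U\}\), and let \(\cI\) be the image in \(\F\) of
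the integers in \((L-H,L+H]\), so that \(H\leq|\cI|\leq2H\). Every
\(x\in\cX\) has \(UV\) representations \(x=y+uv\) with \(y\in\cI\),
\(u\in\cJ\) and \(1\leq v\leq V\).

We adopt the convention \(0^{-s}=0\). For weights \(w\geq0\), the
quantity \(\|\sum_xw(x)\ep(ax^{-s})\|_{2\ell}^{2\ell}\) is a weighted
count of solutions of a congruence, so it increases with \(w\). This
and the triangle inequality give
\[
UV\|K\|_{2\ell}
\leq\sum_{y\in\cI}\sum_{u\in\cJ}
\Bigl\|\sum_{v=1}^V\ep\bigl(au^{-s}(y/u+v)^{-s}\bigr)\Bigr\|_{2\ell}
=\sum_{y\in\cI}\sum_{u\in\cJ}G(y/u)^{1/(2\ell)},
\]
where, by orthogonality, \(G(\rho)\) counts the tuples
\((v_1,\ldots,v_{2\ell})\in\{1,\ldots,V\}^{2\ell}\) with
\[
\sum_{i=1}^{\ell}(\rho+v_i)^{-s}-\sum_{i=\ell+1}^{2\ell}(\rho+v_i)^{-s}=0
\quad\text{in }\F.
\]
There are \(O(V^\ell)\) tuples with at most \(\ell\) distinct entries.
In any other tuple some entry occurs exactly once. The left side is
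then a rational function of \(\rho\) of bounded degree which has a
pole, and so is nonzero. Such a tuple is therefore counted for \(O(1)\)
values of \(\rho\), even if we include all the points \(\rho=-v_i\).
With \(\cR\) and \(P=\min\{|\cI|U,p\}\) as in Lemma~\ref{lem:ratio}, we
get \(\sum_{\rho\in\cR}G(\rho)\ll PV^\ell+V^{2\ell}\). That lemma, with
\(k=2\ell\), now yields
\[
\|K\|_{2\ell}^{2\ell}\ll H^{2\ell}\bigl(V^{-\ell}+P^{-1}\bigr)p^{o(1)}.
\]
Both \(V^\ell\) and \(|\cI|U\) are \(\gg H^{2\ell/(\ell+1)}\), so
\eqref{eq:BG} follows.
\end{proof}

\section{The fourth-moment estimate}\label{sec:fourth}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
Put \(f(a)=|\sum_{m\in\cM}\ep(am)|\) for \(a\neq0\), put \(f(0)=0\),
and let
\[
D(\rho)=\frac1p\sum_{a\in\F}f(a)^2f(a\rho^s)^2.
\]
For \(a\neq0\) we have
\(|S(a)|^2\leq\sum_{x,y\in\cX}f(ax^{-s})f(ay^{-s})\). The substitution
\(a\mapsto ax^s\) shows that the term indexed by \((x,y)\) has
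\(L^2\)-norm \(D(x/y)^{1/2}\). Apply the triangle inequality, and then
Lemma~\ref{lem:ratio} with \(\cI=\cJ=\cX\), \(k=2\) and
\(P=\min\{H^2,p\}\). This gives
\begin{equation}\label{eq:reduction}
\frac1p\sum_{a\in\Fs}|S(a)|^4
\leq\Bigl(\sum_{x,y\in\cX}D(x/y)^{1/2}\Bigr)^2
\ll\frac{H^4p^{o(1)}}{P}\sum_{\rho\in\cR}D(\rho).
\end{equation}

Restoring the frequency \(a=0\) shows that \(D(\rho)\) is at most the
number of solutions of
\[
m_1-m_2=\rho^s(m_3-m_4),\qquad m_1,\ldots,m_4\in\cM.
\]
Exactly \(M^2\) solutions have \(m_3=m_4\), and a quadruple with
\(m_3\neq m_4\) is a solution for at most \(s\) values of \(\rho\).
Hence \(\sum_{\rho\in\cR}D(\rho)\leq PM^2+sM^4\). By Parseval's
identity, the same sum is also at most
\(sp^{-1}(\sum_af(a)^2)^2\leq spM^2\). The two bounds together give
\[
\frac1P\sum_{\rho\in\cR}D(\rho)
\leq M^2\Bigl(1+\frac{s\mu^2}{P}\Bigr)
\ll M^2\Bigl(1+\frac{\mu^2}{H^2}\Bigr),
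\]
since \(\mu^2\leq p\). Inserting this in \eqref{eq:reduction} proves
the theorem.
\end{proof}

\section{Five-term and higher congruences}\label{sec:five}

Let \(S_i\) be the sum \(S\) formed with \(\cM_i\) and \(\cX_i\).
Orthogonality gives
\[
E_r:=\Bigl|\frac{pT_r(\lambda)}{(HM)^r}-1\Bigr|
\leq\frac1{(HM)^r}\sum_{a\in\Fs}|S_1(a)\cdots S_r(a)|.
\]
We bound \(r-4\) of the factors by Lemma~\ref{lem:pointwise}, and the
other four by H\"older's inequality and Theorem~\ref{thm:fourth}. For
all fixed \(r\geq5\) and \(\ell\geq1\), the result is
\begin{equation}\label{eq:error}
E_r\ll\frac{p(H+\mu)^2}{H^2M^2}\,\Delta^{(r-4)/(2\ell)}p^{o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
For \(\ell=3\) and \(H\leq p^{1/2}\) we have
\(\Delta\leq2p/(MH^{3/2})\). So \eqref{eq:error} gives
\[
E_5\ll\Bigl(\frac{p^{14}(H+\mu)^{24}}{H^{27}M^{26}}\Bigr)^{1/12}p^{o(1)}
\ll p^{-\varepsilon/13}.
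\qedhere
\]
\end{proof}

\section{The balanced case}\label{sec:balanced}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Write \(\kappa=(r-4)/(2\ell)\) and \(\theta=(3\ell+1)/(\ell+1)\). Then
\(2\leq\theta<3\) and
\[
\alpha:=\alpha_{r,\ell}=\frac{1+\kappa}{2+\kappa\theta}\leq\frac12.
\]
Since \(N>p^\alpha\) and \(\alpha(\theta-1)\leq1\), we have
\[
\Delta=pN^{-\theta}+N^{-1}\leq p^{1-\alpha\theta}+p^{-\alpha}
\leq2p^{1-\alpha\theta}.
\]
As \(\mu\leq N\) and \(N>p^{\alpha+\varepsilon}\), the bound
\eqref{eq:error} becomes
\[
E_r\ll pN^{-2}\Delta^\kappa p^{o(1)}
\ll p^{1+\kappa-\alpha(2+\kappa\theta)-2\varepsilon+o(1)}
=p^{-2\varepsilon+o(1)},
\]
which proves the asymptotic formula. The stated choice of \(\ell\)
satisfies \(\ell=\sqrt r+O(1)\), and for it
\[
\alpha_{r,\ell}-\frac13
=\frac{2(\ell^2+\ell+r-4)}{3\bigl(4\ell^2+(3r-8)\ell+r-4\bigr)}
=\frac{4r+O(\sqrt r)}{9r^{3/2}+O(r)}
=\frac4{9\sqrt r}+O(r^{-1}).
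\qedhere
\]
\end{proof}

\end{document}
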